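\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Nikiforov's spectral consecutive cycle problem for every order\\ and the spectral extremal graphs of all cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L(n)$ be the largest integer such that every $n$-vertex graph with spectral radius greater than $\sqrt{\lfloor n^2/4\rfloor}$ has cycles of all lengths from $3$ to $L(n)$. Ning and Zhai proved that $L(n)=(\frac{3-\sqrt5}{2}+o(1))n$. We determine $L(n)$ exactly for every $n\ge3$. More generally, for all $n\ge g\ge5$ we show that an $n$-vertex $C_g$-free graph of maximum spectral radius is one of two explicit graphs if $g$ is even, and one of three if $g$ is odd. It follows that, for $k\ge4$, the graph in Nikiforov's even cycle conjecture is extremal for $C_{2k+2}$ precisely when $n\ge3k+3$. The proof uses a Perron-weighted deletion process, an ear argument, and theorems of P\'osa, Faudree--Schelp and Kopylov. It does not use the regularity lemma.
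\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. We write $\mathbf A(G)$ for the adjacency matrix of $G$, $\rho(G)$ for its spectral radius, and $\delta(G)$ for the minimum degree. The neighborhood of a vertex $v$ is $N(v)$, and $d_U(v)=|N(v)\cap U|$. The symbols $\vee$ and $\cup$ stand for the join and the disjoint union of graphs. The cycle on $g$ vertices is $C_g$, and $T_{n,2}=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. Put $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S^+_{n,k}$ be $S_{n,k}$ with one more edge. For $n\ge g\ge4$, put
\[
W_{n,g}=K_1\vee(tK_{g-2}\cup K_r),\qquad\text{where } n-1=t(g-2)+r,\quad 0\le r<g-2.
\]

Since Bondy's work on pancyclic graphs \cite{Bondy}, many density conditions have been shown to force a whole interval of cycle lengths. For example, more than $n^2/4$ edges force all lengths from $3$ to $\lfloor(n+3)/2\rfloor$ (see \cite{Bollobas}). Nikiforov \cite{N08} considered the weaker hypothesis
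\begin{equation}\label{eq:threshold}
\rho(G)>\rho(T_{n,2})=\sqrt{\lfloor n^2/4\rfloor}
\end{equation}
and asked for the leading constant in the following problem.

\begin{problem}\label{prob:main}
Determine the largest integer $L(n)$ such that every $n$-vertex graph satisfying \eqref{eq:threshold} contains $C_g$ for all $3\le g\le L(n)$.
\end{problem}

Nikiforov \cite{N08} obtained $L(n)\ge n/320$ for large $n$. The constant was raised to $1/160$ by Ning and Peng \cite{NP}, to $1/7$ by Zhai and Lin \cite{ZL23}, to $1/4$ by Li and Ning \cite{LN}, and to $1/3$ by Zhang \cite{Zhang}. Using regularity and connected matchings, Ning and Zhai \cite{NZ} proved that $L(n)=(C_0+o(1))n$, where $C_0=\frac12(3-\sqrt5)$. We remove both the error term and the assumption that $n$ is large.

\begin{theorem}\label{thm:main}
For every $n\ge10$,
\[
L(n)=\Big\lfloor\frac{3n-\sqrt{5n^2-8n}}4\Big\rfloor+\Big\lfloor\frac{3n-\sqrt{5n^2-8n+16}}4\Big\rfloor+2 .
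\]
For $n=3,\dots,9$, the values of $L(n)$ are $3,3,3,4,4,5,5$. In particular, $L(n)>C_0n$ for all $n\ge3$.
\end{theorem}

Behind Problem \ref{prob:main} lies the question of which $n$-vertex $C_g$-free graph has the largest spectral radius. Nikiforov \cite{N10} conjectured that the answer is $S^+_{n,k}$ when $g=2k+2\ge6$ and $n$ is large. Zhai and Lin \cite{ZL20} proved this for $k=2$, and Cioab\u a, Desai and Tait \cite{CDT} proved it for all $k$ with $n\ge k^{O(k)}$. Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} reached the range $n\ge Ck$, for a large constant $C$ and large $k$. (Their theorem also covers $A_\alpha$-matrices, which we do not consider.) Lengths close to $n$ were treated by Fiedler and Nikiforov \cite{FN} and by Li and Ning \cite{LN2}. We answer the question with no restriction on the order.

\begin{theorem}\label{thm:spex}
Let $n\ge g\ge5$, and let $G$ have maximum spectral radius among the $n$-vertex $C_g$-free graphs.

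(i) If $g=2k+2$, then $G$ is $S^+_{n,k}$ or $W_{n,g}$.

(ii) If $g=2k+1$, then $G$ is $S_{n,k}$, $W_{n,g}$ or $T_{n,2}$.
\end{theorem}

\begin{corollary}\label{cor:even}
Let $k\ge4$. The unique $n$-vertex $C_{2k+2}$-free graph of maximum spectral radius is $W_{n,2k+2}$ if $2k+2\le n\le3k+2$, and $S^+_{n,k}$ if $n\ge3k+3$.
\end{corollary}

Section \ref{sec:methods} outlines the argument and its sources. Section \ref{sec:prelim} solves the problem for bounded circumference and develops the tools common to both parities. Sections \ref{sec:even} and \ref{sec:odd} treat even and odd cycles, and Section \ref{sec:consecutive} derives Theorem \ref{thm:main}.

\section{Proof Methods}\label{sec:methods}

The main step is to show that an extremal $C_g$-free graph other than $T_{n,2}$ has no cycle longer than $g$. The problem then becomes one about circumference. Gao and Hou \cite{GH} solved the latter for $n\ge13k^2$, where $k=\lfloor(g-1)/2\rfloor$. Ai, Lei, Ning and Shi \cite{ALNS} applied Kopylov's method \cite{Kopylov} to it and reduced the $2$-connected case to a one-parameter family. We extend this to arbitrary graphs and reduce the list to two (Theorem \ref{thm:circ}).

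For the main step, take a vertex $u$ of largest Perron entry. No path on $g-1$ vertices in $G-u$ has both ends in $N(u)$. The use of this fact to count walks of length two goes back to Nikiforov \cite{N10}. Kuang et al.\ \cite{KLSWZ} gave a weighted version, in which vertices of small degree are deleted and the remaining components are shown to be small. We use the same deletion rule, and the even case of Lemma \ref{lem:rooted} is theirs.

Two further ingredients make the count exact. The first is a potential that measures the difference between $G$ and $S_{n,k}$ with no error term. A small remaining component on $k+j$ vertices yields a gain of at most $j(j+1)$. The second is that a cycle longer than $g$ in the same block forces a long ear on this component. The inner vertices of a shortest such ear have so few neighbors in $N(u)$ that they cancel the gain (Lemma \ref{lem:deficit}). Components of two special kinds need separate treatment. For even $g$ they have $g-2$ vertices and lie almost entirely in $N(u)$. For odd $g$ they are bipartite, and they lead to $T_{n,2}$.

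\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $n\ge g\ge5$ and
\[
k=\lfloor(g-1)/2\rfloor\ge2,\qquad q=g-2\in\{2k-1,2k\}.
\]
A graph is \emph{$s$-degenerate} if it can be emptied by repeatedly deleting vertices of degree at most $s$. We use three classical results.

\begin{theorem}[P\'osa \cite{Posa}]\label{thm:posa}
In a graph of order $h\ge3$ and minimum degree at least $(h+l)/2$, every linear forest with $l$ edges lies in a Hamilton cycle.
\end{theorem}

\begin{theorem}[Faudree and Schelp \cite{FS}]\label{thm:fs}
In a graph of order $h$ and minimum degree at least $(h+1)/2$, any two vertices are joined by a path on $r$ vertices for each $5\le r\le h$.
\end{theorem}

\begin{theorem}[Kopylov \cite{Kopylov}; see {\cite[Theorem 5.1]{FKL}}]\label{thm:kopylov}
Let $F$ be a $2$-connected graph on at least $g$ vertices that is edge-maximal subject to having circumference less than $g$. Then either $F$ is $k$-degenerate, or for some $2\le s\le k$ it can be reduced to $K_{g-s}$ by repeatedly deleting vertices of degree at most $s$.
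\end{theorem}

\subsection{Spectral properties}

Put $\Phi(t)=t^2-(k-1)t-k(n-k)$. The eigenvalue equations show that $\rho(S_{n,k})$ is a zero of $\Phi(t)$ and that $\rho(S^+_{n,k})$ is a zero of $\Phi(t)-2k/(t-1)$. Both radii are at least $k$, and both functions increase for $t\ge k$. Hence, for $t\ge k$,
\begin{equation}\label{eq:split}
t\ge\rho(S_{n,k})\iff\Phi(t)\ge0,\qquad
t\ge\rho(S^+_{n,k})\iff\Phi(t)\ge\frac{2k}{t-1}.
\end{equation}
The \emph{blades} of $W_{n,g}$ are the cliques left after deleting its center. If their orders are $r_1,r_2,\dots$, then $\lambda=\rho(W_{n,g})$ satisfies
\begin{equation}\label{eq:windmill}
\lambda>q,\qquad \lambda=\sum_i\frac{r_i}{\lambda-r_i+1},\qquad \lambda(\lambda-q+1)\le n-1.
\end{equation}
The last inequality is an equality when $q$ divides $n-1$.

Given a Perron vector $x$, call $x_v$ the \emph{weight} of the vertex $v$, and $x_vx_w$ the weight of the edge $vw$. By Rayleigh's principle, if $\rho(G')\le\rho$, then every vector $x'$ satisfies
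\begin{equation}\label{eq:rayleigh}
x'^{\mathsf T}(\mathbf A(G')-\rho I)x'\le0,\quad\text{with equality only if }\mathbf A(G')x'=\rho x'.
\end{equation}
Suppose that an extremal graph is modified within its class without lowering the total edge weight. By \eqref{eq:rayleigh}, $x$ is then an eigenvector of the new graph with the same eigenvalue. In particular, no neighborhood can have been strictly enlarged. The next lemma is a standard application (cf.\ \cite{WXH}).

\begin{lemma}\label{lem:cut}
Let $G$ have maximum spectral radius among the $n$-vertex graphs avoiding a given set of cycle lengths. Then $G$ is connected. If $u$ has maximum weight, then every block of $G$ contains $u$.
\end{lemma}

\begin{proof}
Joining the components by bridges creates no cycle, so $G$ is connected. Suppose that $v\ne u$ is a cut vertex, and let $Y$ be a component of $G-v$ not containing $u$. Replace each edge $vw$ with $w\in Y$ by $uw$. This creates no new cycle length and does not lower the total edge weight. It enlarges $N(u)$, a contradiction.
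\end{proof}

\subsection{Graphs of bounded circumference}

For $m\ge g$ and $1\le s\le k$, let $J_{m,s}=K_s\vee(K_{g-2s}\cup\overline K_{m-g+s})$. This graph has circumference less than $g$. Note that $J_{n,k}$ is $S_{n,k}$ for odd $g$ and $S^+_{n,k}$ for even $g$.

\begin{theorem}\label{thm:circ}
If $G$ has maximum spectral radius among the $n$-vertex graphs of circumference less than $g$, then $G$ is $J_{n,k}$ or $W_{n,g}$.
\end{theorem}

\begin{proof}
Let $\rho=\rho(G)>q$, and let $x$ be the Perron vector with maximum entry $x_u=1$. Every block contains $u$ and is edge-maximal. Thus blocks with fewer than $g$ vertices are complete.

\medskip\noindent\textbf{(i) A block $F$ with $m\ge g$ vertices is some $J_{m,s}$, with $s\ge2$ and $u\in K_s$.}
Take $s$ from Theorem \ref{thm:kopylov}, with $s=k$ if $F$ is $k$-degenerate. List $V(F)$ as $v_1=u,v_2,\dots,v_m$ by non-increasing weight. Let $J$ be the copy of $J_{m,s}$ with $K_s$ on $v_1,\dots,v_s$ and $K_{g-2s}$ on $v_{s+1},\dots,v_{g-s}$.

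Among the copies of $S_{m,s}$ on a weighted vertex set, a heaviest one has the $s$ heaviest vertices in its clique. No $s$-degenerate graph on that set weighs more. Indeed, delete a vertex of degree at most $s$, replace the rest by such a heaviest split graph using induction, and join the deleted vertex to its clique. This gives a copy of $S_{m,s}$ and does not lower the weight.

If $F$ is not $k$-degenerate, remove the edges among the $g-2s$ lightest vertices of its $K_{g-s}$. These edges weigh no more than the $K_{g-2s}$ of $J$, and the remaining graph is $s$-degenerate. So in both cases $J$ weighs at least as much as $F$, and $x$ remains an eigenvector when $F$ is replaced by $J$. Comparing the equations at $v_1,\dots,v_s$ shows that these vertices dominate $F$. The equation at each $v_i$ with $i>g-s$ then shows that $v_i$ has no other neighbors. Hence $F\subseteq J$, and $F=J$ by maximality.

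\medskip\noindent\textbf{(ii) We have $s=k$.}
Let $y$ be the common weight of $v_2,\dots,v_s$. For an integer $1\le t\le k$, replace $F$ by $J_{m,t}$ with $u\in K_t$, and put $\omega=1+(t-1)y$. Assign the weight $y$ to the vertices of $K_t-u$, the weight $\omega/(\rho+1-g+2t)$ to those of $K_{g-2t}$, and the weight $\omega/\rho$ to those of $\overline K_{m-g+t}$. Keep all other weights. The vertices of the new block have total weight
\[
\phi(t)=\frac{(\rho+1)(1+(t-1)y)}{\rho+1-g+2t}+\frac{(1+(t-1)y)(m-g+t)}{\rho}.
\]
For $t=s$ we recover $x$. In general, the eigenvalue equation holds outside $K_t$. At each vertex of $K_t$, the neighbors' total weight minus $\rho$ times the vertex's own weight is $\phi(t)-\phi(s)$. By \eqref{eq:rayleigh}, $\phi(t)\le\phi(s)$.

The first term of $\phi$ has the form $\alpha+\beta/(\rho+1-g+2t)$, so it is convex or increasing on $[1,k]$. The second term is strictly convex and strictly increasing. Hence the maximum of $\phi$ is attained only at $1$ or $k$, and $s=k$.

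\medskip\noindent\textbf{(iii) If there is a block $J_{m,k}$, then it is the only block.}
In such a block, call the vertices of $K_k-u$ \emph{top} vertices and those of $\overline K_{m-g+k}$ \emph{bottom} vertices. Choose such a block $F$ with the largest top weight $y$. Suppose that $F'$ is another block.

If $F'$ has at least $g$ vertices, moving one of its bottom vertices to $F$ contradicts \eqref{eq:rayleigh}. So $F'-u$ is a clique $K_c$ with $c\le q$, whose vertices have weight $z=1/(\rho-c+1)$. Turning all of them into bottom vertices of $F$ must lower the total edge weight, so
\begin{equation}\label{eq:yz}
(k-1)y<\tfrac12(c-1)z.
\end{equation}
If $c<q$, moving a bottom vertex of $F$ into $F'$ would raise the total edge weight. Hence $c=q$.

Suppose that $F$ has at least $q$ bottom vertices. We may trade $F'-u$ for $q$ new bottom vertices, each with the same weight as the old ones. We may also trade $q$ bottom vertices for a new copy of $F'-u$ with weights $z$. These trades change the quadratic form in \eqref{eq:rayleigh} by opposite amounts, and both violate the eigenvalue equation at the top vertices. One of them therefore contradicts \eqref{eq:rayleigh}.

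Thus $F-u$ has $q+r$ vertices, where $1\le r\le q-k$. For a component $K$ of $G-u$, summing the eigenvalue equations gives
\begin{equation}\label{eq:compsum}
(\rho-k+1)\sum_{v\in K}x_v=|K|+\sum_{v\in K}(d_K(v)-k+1)x_v.
\end{equation}
Put $\epsilon=g-2k-1\in\{0,1\}$. If $\epsilon=1$, the two vertices of $K_{g-2k}$ have weight $(1+(k-1)y)/(\rho-1)$. This is less than $z$, by \eqref{eq:yz} and $1=(\rho-q+1)z$. So for $K=F-u$ the last sum in \eqref{eq:compsum} is less than
\[
z\big[\tfrac12(q-1)(q+r-k)+2\epsilon\big].
\]
Replace $F-u$ by $K_q\cup K_r$, with weights $z$ and $1/(\rho-r+1)\le z$. The eigenvalue equations hold at the new vertices, so \eqref{eq:compsum} applies to them. The last sum is now at least $z[q(q-k)-r(k-r)]$. The second bracket minus the first equals
\[
(k-r)(k-1-r)\ \text{ if }\epsilon=0,\qquad (k-r)(k-r-\tfrac12)+k-2\ \text{ if }\epsilon=1.
\]
Both are nonnegative. Hence the total weight of $N(u)$ has increased, while the equations at all other vertices hold. This contradicts \eqref{eq:rayleigh}.

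\medskip
If $G\ne J_{n,k}$, it follows that $G-u$ is a union of cliques of order at most $q$. If two of them had order less than $q$, moving a vertex from a smaller one to the other would raise the total edge weight. So $G=W_{n,g}$.
\end{proof}

\subsection{Exact paths with ends in a given set}

For even $q$, the following lemma was proved in \cite{KLSWZ} from a theorem of Voss and Zuluaga. We give a direct proof for both parities.

\begin{lemma}\label{lem:rooted}
Let $F$ be a connected graph with more than $q$ vertices, and let $V(F)=A\cup B$ be a partition with $B$ independent. Suppose that vertices of $A$ have degree at least $k$, and vertices of $B$ have degree at least $k+1$. If $q$ is even or $A$ spans an edge, then $F$ has a path on $q+1$ vertices with both ends in $A$.
\end{lemma}

\begin{proof}
Call a path with both ends in $A$ an \emph{$A$-path}. If $A$ is independent and $q=2k$, the required path can be built greedily. So assume that $A$ spans an edge and that no $A$-path has $q+1$ vertices.

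Call an $A$-path \emph{admissible} if it has at most $q$ vertices and uses an edge inside $A$. The second condition holds exactly when the path has at least two more vertices in $A$ than in $B$. Let $P=v_1\dots v_m$ be a longest admissible path, chosen so that its first edge inside $A$ comes as early as possible. Put $U=V(P)$. We record two facts.

(a) \emph{If $w\notin U$, and $w\in A$ or $N(w)\subseteq U$, then no $A$-path has vertex set $U\cup\{w\}$.} Such a path cannot have $q+1$ vertices, so it has at most $q\le2k$. It would then be admissible: this is clear if $w\in A$, and otherwise it has at least $k+1$ vertices in $A$.

(b) \emph{If an end of an $A$-path with vertex set $U$ has a neighbor $w\notin U$, then $m=q$ and $w$ has a neighbor $y\in A\setminus U$.} By (a), $w\in B$. If $N(w)\subseteq U$, then two neighbors of $w$ are consecutive on the path, as $m\le2k$. Inserting $w$ between them contradicts (a). So $y$ exists. Appending $w$ and $y$ gives an $A$-path that is neither admissible nor of order $q+1$. Thus $m=q$.

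Suppose that $v_m$ has a neighbor $w\notin U$, and take $y$ as in (b). The path $v_2\dots v_mwy$ has $q+1$ vertices, so $v_2\in B$. Then $v_3\dots v_mwy$ contradicts the choice of $P$. Hence $N(v_m)\subseteq U$, and $m\ge k+1\ge3$.

We claim that some cycle has vertex set $U$. If $N(v_1)\subseteq U$, then $d_U(v_1)+d_U(v_m)\ge m$. So $v_1v_{i+1}$ and $v_iv_m$ are edges for some $i$, giving the cycle. Otherwise, (b) gives $m=q$ and a path $ywv_1$ with $y,w\notin U$ and $y\in A$. We may assume that $v_1v_m$ is not an edge. Then $v_m$ has at least $k-1$ neighbors $v_i$ with $2\le i\le m-2$. For each of them, the path $ywv_1\dots v_iv_mv_{m-1}\dots v_{i+2}$ has $q+1$ vertices, so $v_{i+2}\in B$. However, $v_4,\dots,v_{m-1}$ include at most $k-2$ vertices of the independent set $B$. This proves the claim.

Write the cycle as $z_1\dots z_mz_1$, where $z_1$ has a neighbor $w\notin U$. If $z_1\in B$, then $wz_1\dots z_m$ contradicts (a). So $z_1\in A$, and for the same reason every vertex of $B\cap U$ has all its neighbors in $U$.

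For each $i\in\{m-1,m\}$, there is an $A$-path starting at $z_1$ with vertex set $\{z_1,\dots,z_i\}$. This is clear if $z_i\in A$. Otherwise, $z_i$ has at least $k+1-(m-i)$ neighbors on the $A$-path $z_1\dots z_{i-1}$, which has at most $2k-1-(m-i)$ vertices. Two of these neighbors are consecutive, and we insert $z_i$ between them.

Applying (b) to the path for $i=m$, we get $m=q$ and a neighbor $y\in A\setminus U$ of $w$. Placing $y,w$ before the path for $i=m-1$ gives an $A$-path on $q+1$ vertices, a contradiction.
\end{proof}

\subsection{A weighted potential}\label{sec:potential}

From here to the end of Section \ref{sec:odd}, $G$ has maximum spectral radius $\rho$ among the $n$-vertex $C_g$-free graphs. Thus $\rho\ge\rho(J_{n,k})$ and $\rho\ge\rho(W_{n,g})>q$. Let $x$ be the Perron vector with maximum entry $x_u=1$. Put $A=N(u)$ and $B=V(G)\setminus(A\cup\{u\})$. Let $H$ be obtained from $G-u$ by deleting the edges inside $B$.

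For $Y\subseteq V(H)$, define $\sigma(Y)=\sum_{v\in Y\cap A}x_v$ and
\[
f(Y)=\sum_{v\in Y\cap A}\big[(d_{Y\cap A}(v)-k+1)x_v-(k-1)\big]+\sum_{v\in Y\cap B}\big[d_{Y\cap A}(v)x_v-k\big].
\]
Equivalently,
\begin{equation}\label{eq:fE}
f(Y)=E(Y)-(k-1)\sigma(Y)-k|Y|,\quad\text{where } E(Y)=|Y\cap A|+\sum_{v\in Y}d_{Y\cap A}(v)x_v.
\end{equation}
The function $f$ is additive over disjoint sets with no edge of $H$ between them. Summing the eigenvalue equations over $Y\cap A$ gives $\rho\sigma(Y)\ge E(Y)$. Equality holds if $Y$ is a union of components of $H$, and then
\begin{equation}\label{eq:sigma}
(\rho-k+1)\sigma(Y)=k|Y|+f(Y).
\end{equation}
Since $\sigma(V(H))=\rho$, we obtain
\begin{equation}\label{eq:key}
\Phi(\rho)=k(k-1)+f(V(H)).
\end{equation}

Call $v\in Y$ \emph{removable} if its degree in $H[Y]$ is at most $k-1$ when $v\in A$, or at most $k$ when $v\in B$. The difference $f(Y)-f(Y\setminus\{v\})$ equals
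\begin{equation}\label{eq:delete}
\begin{cases}
(d_{Y\cap A}(v)-k+1)x_v+\sum_{w\in N(v)\cap Y}x_w-(k-1)&\text{if }v\in A,\\
d_{Y\cap A}(v)x_v-k&\text{if }v\in B.
\end{cases}
\end{equation}
Hence deleting a removable vertex never decreases $f$.

The \emph{core} is the largest subset of $V(H)$ with no removable vertex. The vertex sets of the components it induces in $H$ are the \emph{pieces}. If each piece is contained in $Y$ or disjoint from $Y$, repeated deletion gives
\begin{equation}\label{eq:pieces}
f(Y)\le\sum_{\text{pieces }X\subseteq Y}f(X).
\end{equation}
Every piece has at least $k+1$ vertices in $A$. A piece is \emph{small} if it has at most $q$ vertices. Since $G$ is $C_g$-free, Lemma \ref{lem:rooted} has the following consequence.

\begin{corollary}\label{cor:large}
If a piece $X$ is not small, then $g$ is odd and $X\cap A$ is independent.
\end{corollary}

Let $X$ be a small piece with $|X|=k+j$, $a=|X\cap A|$ and $b=|X\cap B|$. Then $1\le j\le k$. Since $a>k$ and all weights are at most $1$,
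\begin{equation}\label{eq:small}
f(X)\le(a+b)(a-k)-(k-1)a=j(j+1)-k(k-1)-(j+1)b.
\end{equation}
Call $X$ \emph{heavy} if $j=k$ and $b\le1$. Heavy pieces occur only for even $g$. By \eqref{eq:small}, all other small pieces satisfy $f(X)\le0$.

\subsection{Ears of a small piece}

Fix a small piece $X$. Let $Q$ be the graph $H[X]$ together with $u$ and the edges from $u$ to $X\cap A$. Put $h=|X|+1$ and $s=g-h$. Then
\[
\delta(Q)\ge k+1,\qquad k+2\le h\le2k+1,\qquad 1\le s\le k.
\]
An \emph{ear} is a path of $G$ with distinct ends in $Q$, at least one inner vertex, and no inner vertex in $Q$. Its \emph{size} is the number of inner vertices. The ends of an ear of size $t$ cannot be joined in $Q$ by a path on $g-t$ vertices.

\begin{lemma}\label{lem:paths}
Let $p,p'$ be distinct vertices of $Q$, and let $3\le r\le h$. Then $Q$ has a $p$--$p'$ path on $r$ vertices, unless all of the following hold: $r=4$, $k\ge3$, $|X|=2k$, $X$ is not heavy, and $u\notin\{p,p'\}$.
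\end{lemma}

\begin{proof}
Theorem \ref{thm:fs} covers $r\ge5$. As $2\delta(Q)>h$, the vertices $p,p'$ have a common neighbor in $Q$, which covers $r=3$.

Suppose that there is no path for $r=4$, and put $I=(N_Q(p)\cup N_Q(p'))\setminus\{p,p'\}$. Then $|I|\ge k$. A common neighbor of $p$ and $p'$ has no neighbor in $I$, so $k+1\le h-|I|$. Thus $h=2k+1$ and $|I|=k$, and $I$ is an independent set of common neighbors of $p$ and $p'$.

Let $R$ consist of the other $k-1$ vertices of $Q$. Each has at most $k$ neighbors outside $R$, so $R$ spans an edge and $k\ge3$. The non-neighbors of $u$ are independent in $Q$, so $u\notin\{p,p'\}$. Finally, each vertex of $I\cup R$ has at least two non-neighbors in $Q$. Hence $|X\cap B|\ge2$.
\end{proof}

\begin{lemma}\label{lem:ear}
If $Q$ lies in the same block of $G$ as a cycle $C$ longer than $g$, then there is an ear of size at least $s$.
\end{lemma}

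\begin{proof}
Suppose first that $C$ and $Q$ share at most one vertex. By $2$-connectivity there are two disjoint $Q$--$C$ paths, where a shared vertex is taken as one of them. Together with the longer arc of $C$ between their ends, they form an ear of size at least $|C|/2>k\ge s$.

Otherwise, the vertices of $C$ outside $Q$ lie on ears contained in $C$, of total size at least $|C|-h>s$. Take a minimal family of these ears with total size at least $s$. Say it has $l$ members and total size $s+d$. We are done if $l=1$, so assume $l\ge2$.

By minimality each member has size at least $d+1$, whence $s\ge l+(l-1)d\ge l+d$. The family uses $s+d+l\le2k<|C|$ edges of $C$. So the pairs of ends of its members form a linear forest $F$ with $l$ edges and no isolated vertex. If $d\ge1$, then $(l-1)d\ge l+d-2$, and
\[
|V(F)|+d\le2l+d\le s+2\le h.
\]
We can therefore delete $d$ vertices of $Q$ outside $F$ and then add the edges of $F$. The resulting graph $Q'$ has $h-d\ge3$ vertices, and
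\[
2\delta(Q')\ge2k+2-2d\ge h+s-2d\ge(h-d)+l.
\]
By Theorem \ref{thm:posa}, $Q'$ has a Hamilton cycle through $F$. Replacing the edges of $F$ by the ears gives a cycle of length $(h-d)+(s+d)=g$ in $G$, a contradiction.
\end{proof}

\subsection{The cost of a long cycle}

\begin{lemma}\label{lem:deficit}
Suppose that $G$ has a cycle longer than $g$ and that all pieces are small. Let $Y$ be the union of the components of $H$ that contain no heavy piece. Then $f(Y)\le-k(k-1)$, and the inequality is strict if $g$ is odd.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, the long cycle lies in a block with vertex set $D\cup\{u\}$, where $D$ is a component of $G-u$. Note that $|D|\ge g$, that $D$ is a union of components of $H$, and that $f(X)\le0$ for every piece $X\subseteq Y$.

\medskip\noindent\textbf{Case 1: $D$ contains no piece.}
Then $D\subseteq Y$, and \eqref{eq:pieces} applied to $Y\setminus D$ gives $f(Y)\le f(D)$. Put $a=|D\cap A|$ and $b=|D\cap B|$. If $a<k$, then $b>k$ and
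\[
f(D)\le-(k-1)a-(k-a)b<-k(k-1).
\]
If $a\ge k$, delete removable vertices from $D$ until exactly $k$ vertices of $A$ remain. Each of these contributes at most $-(k-1)$ to $f$, and each remaining vertex of $B$ contributes at most $0$. Hence $f(D)\le-k(k-1)$.

Suppose that equality holds and $g=2k+1$. By \eqref{eq:delete}, each deleted vertex of $A$ had $k-1$ neighbors in $A$ and none in $B$ at the time of its deletion. The last $k$ vertices of $A$ form a clique. Therefore $\delta(G[D\cap A])\ge k-1$, and each $w\in D\cap B$ has $d_A(w)=k$ and $x_w=1$. Such a vertex has degree at least $\rho>2k-1$ in $G$, so it has at least $k$ neighbors in $D\cap B$. Also, $D\cap B\ne\varnothing$, since $D$ contains a path on $g-1$ vertices and $G$ is $C_g$-free.

Now choose greedily a path $w_1\dots w_k$ in $G[D\cap B]$, a path $v_1\dots v_{k-1}$ in $G[D\cap A]$ with $v_1\in N(w_k)$, and an unused neighbor $v_0\in A$ of $w_1$. Then $uv_0w_1\dots w_kv_1\dots v_{k-1}u$ is a $C_{2k+1}$, a contradiction.

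\medskip
In the remaining cases, let $X$ be a largest piece in $D$, with $|X|=k+j$, and define $Q$, $h$ and $s$ as before. Using Lemma \ref{lem:ear}, take a shortest ear $z_0z_1\dots z_tz_{t+1}$ among those of size $t\ge s$. Orient it so that $z_0\ne u$.

\medskip\noindent\textbf{Case 2: $j\le k-1$.}
Again $D\subseteq Y$. Any two vertices of $Q$ are joined by paths of all orders from $k$ to $h$. This follows from Lemma \ref{lem:paths} if $k\ge3$, and from $Q=K_4$ if $k=2$. So no ear has size in $[s,s+j+1]$, and $t\ge s+j+2$.

Let $s\le i\le s+j$. Since there is no ear of size $i$, the vertex $z_i$ has no neighbor in $Q-z_0$. In particular, $z_i\in B$. A neighbor $y\in A$ of $z_i$ outside $\{z_0,\dots,z_{i-1}\}$ would give the ear $z_0\dots z_iyu$ of size $i+1$. So each neighbor of $z_i$ in $A$ is some $z_l$ with $0\le l<s$.

The value $l=i-1$ is possible only if $i=s$. If $l\le i-2$, the ear $z_0\dots z_lz_i\dots z_{t+1}$ has size $l+t-i+1<t$, so its size is less than $s$. As $t-i\ge2$, this gives $l\le s-4$. Since $s\le k+1-j$, there are at most $\max\{s-3,0\}\le k-j-1$ such indices $l$.

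Thus $Z=\{z_s,\dots,z_{s+j}\}$ is disjoint from the core, and $\sum_{z\in Z}(k-d_A(z))\ge(j+1)^2-1$. By \eqref{eq:delete}, \eqref{eq:pieces} and \eqref{eq:small},
\[
f(Y)\le f(Y\setminus Z)-j(j+2)\le f(X)-j(j+2)\le-k(k-1)-j.
\]

\noindent\textbf{Case 3: $j=k$.}
Here $g$ is even and $s=1$. By Lemma \ref{lem:paths}, no ear has size at most $k$, and no ear ending at $u$ has size $k+1$. Hence $t>k$, and $z_1,\dots,z_k$ have no neighbor in $Q-z_0$. In particular, they lie in $B$.

For $2\le i\le k$, the minimality of $t$ shows that $z_i$ is not adjacent to $z_0$. A neighbor $y\in A$ of $z_i$ outside $Q$ would give the forbidden ear $z_0\dots z_iyu$. So $z_2,\dots,z_k$ are isolated in $H$. They belong to $Y$ and contribute $-k$ each. By \eqref{eq:pieces}, the rest of $Y$ contributes at most $0$.
\end{proof}

\section{Even cycles}\label{sec:even}

\begin{proof}[Proof of Theorem \ref{thm:spex}(i)]
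Let $g=2k+2$. By Theorem \ref{thm:circ}, it suffices to show that $G$ has no cycle longer than $g$. Suppose that $C$ is such a cycle. All pieces are small by Corollary \ref{cor:large}. Let $Y$ be as in Lemma \ref{lem:deficit}. By \eqref{eq:split}, $\Phi(\rho)>0$. So \eqref{eq:key} and Lemma \ref{lem:deficit} show that there is a heavy piece.

Let $X$ be any heavy piece, with associated graph $Q$. By Lemma \ref{lem:paths}, every ear has size at least $g-2$. The cycle $C$ either contains an ear or meets $Q$ in at most one vertex. In both cases,
\[
n\ge(g-1)+(g-2)=4k+1.
\]
As there is no ear of size $1$ or $2$, a vertex outside $X$ that is adjacent to $X$ in $H$ lies in $B$ and has only one neighbor in $A$. So the component $K$ of $H$ containing $X$ consists of $X$ and $m\ge0$ pendant vertices from $B$.

Put $b=|X\cap B|\in\{0,1\}$, $a=2k-b$ and $\theta=\rho-2k>0$. The eigenvalue equations give $\rho\sigma(K)\le a+(a-1)\sigma(K)+ab+m$, that is,
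\begin{equation}\label{eq:heavy}
\sigma(K)\le\frac{(2k-b)(1+b)+m}{1+b+\theta}.
\end{equation}
Define
\[
\mu=\max\Big\{\frac{k}{k+1+\theta},\ \frac1{1+\theta}\Big\},\quad\text{so that}\quad
\mu\ge\frac{k+(k-1)}{(k+1+\theta)+(k-1)(1+\theta)}=\frac{2k-1}{k(2+\theta)}.
\]
For both values of $b$, \eqref{eq:heavy} now gives $\sigma(K)\le\mu(2k+m)=\mu|K|$. By \eqref{eq:sigma} and Lemma \ref{lem:deficit},
\[
0\le\sigma(Y)\le\frac{k(|Y|-k+1)}{k+1+\theta}\le\mu(|Y|-k+1).
\]
Adding these estimates yields $\rho\le\mu(n-k)$. Since $\Phi(\rho)>0$, we cannot have $\mu=k/(k+1+\theta)$. Therefore
\begin{equation}\label{eq:theta}
\theta<\frac1{k-1}\qquad\text{and}\qquad\rho(1+\theta)\le n-k.
\end{equation}

On the other hand, $W_{n,g}$ contains $W_{4k+1,g}$. By \eqref{eq:windmill}, $\rho(1+\theta)\ge4k$, with strict inequality if $n>4k+1$. For $k\ge3$ this contradicts \eqref{eq:theta}, because $\frac32(2k+\frac12)<4k$.

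For $k=2$ we get $8\le\rho(\rho-3)\le n-2$. So $n\ge10$, the first inequality is strict, and in fact $n\ge11$. Also $\rho<5$ by \eqref{eq:theta}, so \eqref{eq:split} gives $\rho(\rho-1)>2(n-2)+1$. Subtracting $\rho(\rho-3)\le n-2$, we obtain $2\rho>n-1\ge10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:even}]
Write $W=W_{n,2k+2}$ and $\lambda=\rho(S^+_{n,k})=2k+\theta$. We compare $\lambda$ with $\rho(W)$. Note that $\Phi(2k)=k(3k+2-n)$. If $n\le3k+1$, then \eqref{eq:split} gives $\lambda\le2k<\rho(W)$. Otherwise $\theta>0$, and
\begin{equation}\label{eq:thetaS}
\theta(3k+1+\theta)=k(n-3k-2)+\frac{2k}{2k-1+\theta}.
\end{equation}
Put $\sigma_r=r/(\lambda-r+1)$. By \eqref{eq:windmill}, $\rho(W)-\lambda$ has the same sign as $\sum_i\sigma_{r_i}-\lambda$.

If $n=3k+2$, then $\theta<\frac{2k}{(2k-1)(3k+1)}\le\frac1{2k+1}$. The blades have orders $2k$ and $k+1$, and $\sigma_{2k}+\sigma_{k+1}>2k(1-\theta)+1>\lambda$. So $\rho(W)>\lambda$.

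Let $n\ge3k+3$. By \eqref{eq:thetaS}, either $\theta>1$ or $\theta(3k+2)\ge k(n-3k-2)+1$. Hence $\theta>\frac13$, and $\theta>\frac45$ if $n\ge3k+5$. Put
\[
f_r=(\lambda-k+1)\sigma_r-kr=(r-k)\sigma_r-(k-1)r.
\]
It suffices to show that $\sum_if_{r_i}\le-k(k-1)$, for then
\[
(\lambda-k+1)\sum_i\sigma_{r_i}\le k(n-k)<(\lambda-k+1)\lambda.
\]
For every $r\le2k$ we have $f_r\le r(\frac34k-k+1)\le0$. If $n\le3k+4$, one blade has order $r\in\{k+2,k+3\}$. Then $\sigma_r\le(k+3)/(k-\frac53)\le k-1$, so $f_r\le-k(k-1)$.

If $n\ge3k+5$, two blades have orders in $[k,2k]$. On this interval $f_r$ is convex in $r$, with $f_k=-k(k-1)$ and $f_{2k}\le2k(1-\frac49k)\le-\frac12k(k-1)$. So each of the two blades contributes at most $-\frac12k(k-1)$.
\end{proof}

\section{Odd cycles}\label{sec:odd}

\begin{proof}[Proof of Theorem \ref{thm:spex}(ii)]
Let $g=2k+1$. Since $S_{n,k}$ and $T_{n,2}$ are $C_g$-free, we have $\Phi(\rho)\ge0$ and $\rho^2\ge\lfloor n^2/4\rfloor$. By Theorem \ref{thm:circ}, we may assume that $G$ has a cycle longer than $g$. There is no heavy piece. If all pieces were small, Lemma \ref{lem:deficit} and \eqref{eq:key} would give $\Phi(\rho)<0$. So the union $Y$ of the pieces that are not small is nonempty.

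Put $m=|Y|+1>2k$ and $a=|Y\cap A|$. By Corollary \ref{cor:large}, $Y\cap A$ is independent, so
\[
E(Y)\le a(m-a)\le\lfloor m^2/4\rfloor.
\]
Small pieces have $f\le0$, so $f(V(H))\le f(Y)$. Using \eqref{eq:sigma} for $V(H)$, then \eqref{eq:fE} and $\rho\sigma(Y)\ge E(Y)$, we get
\begin{align*}
\rho(\rho-k+1)&\le k(n-m)+\Big(1-\frac{k-1}\rho\Big)E(Y)\\
&\le k(n-m)+\Big(1-\frac{k-1}\rho\Big)\Big\lfloor\frac{m^2}4\Big\rfloor=:\psi(m).
\end{align*}
The differences of the sequence $\lfloor m^2/4\rfloor$ are non-decreasing, so $\psi$ is convex on the integers. Moreover,
\[
\psi(2k)<k(n-k)\le\rho(\rho-k+1)\qquad\text{and}\qquad\psi(n)\le\rho(\rho-k+1).
\]
This forces $m=n$ and $E(Y)=a(n-a)=\lfloor n^2/4\rfloor=\rho^2$. Hence every vertex outside $A$ is adjacent to all of $A$, and $G$ contains $T_{n,2}$. As $G$ is connected and the spectral radii agree, $G=T_{n,2}$.
\end{proof}

\section{Consecutive cycles}\label{sec:consecutive}

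\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge3$ and $\tau=\sqrt{\lfloor n^2/4\rfloor}$, so that $2\tau>n-1$. Call $g$ \emph{forced} if \eqref{eq:threshold} implies that $G$ contains $C_g$. Triangle-free graphs have $\rho\le\tau$, and $C_4$-free graphs have $\rho(\rho-1)\le n-1$ (see \cite{N07} for both). So $3$ is always forced, and $4$ is forced when $n\ge6$. By Theorem \ref{thm:spex}, a length $5\le g\le n$ is forced exactly when $\rho(J_{n,k})\le\tau$ and $\rho(W_{n,g})\le\tau$.

Put $P(k)=4k^2-6nk+n^2+2n$, which decreases on $[0,3n/4]$. For integers $2\le k\le n/2$,
\[
4\Phi(\tau)=\begin{cases}P(k)&\text{if $n$ is even},\\ P(k)-1+\eta&\text{if $n$ is odd},\end{cases}
\qquad\text{where } 0<\eta=\frac{2(k-1)}{n+2\tau}<\frac12.
\]
Moreover, $P(k)$ is divisible by $4$ when $n$ is even, and is odd when $n$ is odd. By \eqref{eq:split}, $\rho(S_{n,k})\le\tau$ if and only if $P(k)\ge0$.

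Let $n\ge10$, and let $\kappa=\lfloor(3n-\sqrt{5n^2-8n})/4\rfloor$ be the integer part of the smaller root of $P$. Since $P(2)=(n-2)(n-8)>0$, we have $\kappa\ge2$. We also have $4\kappa+2\le n$. For $n\ge13$ this follows from $4P(\frac{n-1}4)=-n^2+12n+1<0$, and for $10\le n\le12$ from $P(3)<0$. Thus $\tau\ge2\kappa+1$.

For $5\le g\le2\kappa+2$ we get $\tau(\tau-q+1)\ge2\tau>n-1$, so $\rho(W_{n,g})<\tau$ by \eqref{eq:windmill}. As $S_{n,k}\subseteq S^+_{n,k}\subseteq S_{n,k+1}$, all lengths up to $2\kappa+1$ are forced. Since $P(\kappa+1)<0$, the length $2\kappa+3$ is not forced.

The length $2\kappa+2$ is forced if and only if $4\Phi(\tau)\ge8\kappa/(\tau-1)$, where $\Phi$ is taken with $k=\kappa$. The right side lies in $(0,4]$, so the inequality holds if $P(\kappa)\ge4$. Suppose that $P(\kappa)<4$. Then the left side is less than $\frac52$. Since $P(n/6)>4$, we have $\kappa>n/6$, and the right side exceeds $\frac83$. Therefore
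\[
L(n)=\begin{cases}2\kappa+2&\text{if }P(\kappa)\ge4,\\ 2\kappa+1&\text{if }P(\kappa)<4.\end{cases}
\]
The smaller root of $P-4$ is $(3n-\sqrt{5n^2-8n+16})/4$. Since $P(\kappa-1)>P(\kappa)+4$, its integer part is $\kappa$ in the first case and $\kappa-1$ in the second. This is the stated formula. Each integer part exceeds $\frac12C_0n-1$, so $L(n)>C_0n$.

Finally, $L(3)=3$. For $n=8,9$ the length $5$ is forced, because $P(2)\ge0$ and $\rho(W_{n,5})\le4\le\tau$. The graphs
\[
W_{4,4},\quad W_{5,4},\quad W_{6,5},\quad S_{7,2},\quad W_{8,6},\quad W_{9,6}
\]
satisfy \eqref{eq:threshold} and avoid the lengths $4,4,5,5,6,6$, respectively. This gives the remaining values, each of which exceeds $C_0n$.
\end{proof}

\section*{Declaration of AI usage}
This paper, including its proofs, was written by an AI system. The proofs have not been independently refereed or machine-checked.

\end{document}
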